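\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{\bf Uniform Approximation and Simultaneous Bands for Quasi-Empirical Residual Distribution Functions with Estimated Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quasi-empirical residual distribution function of Yang (2021) is a kernel-weighted substitute for the P-P plot in regression with discrete outcomes. Reading the plot requires the null distribution of the entire curve after the parameters have been estimated. We couple the curve with a sum of independent terms that can be simulated from the fitted model. The approximation is uniform in the argument and the bandwidth, needs no continuous covariate, and allows bandwidths far below the estimation error. It yields asymptotically exact simultaneous bands. For regular single-index models fitted by maximum likelihood, with bandwidth $\epsilon_n=O(n^{-1/5})$, normal limits hold whenever $n\epsilon_n\to\infty$. The curve is uniformly consistent if and only if $n\epsilon_n/\log n\to\infty$, and the bands are exact throughout this range. It is uniformly close to the corresponding Gaussian process if and only if $n\epsilon_n/\log^2n\to\infty$. These results correct and extend the limit theorem of Yang (2021).
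\end{abstract}

\section{Introduction}\label{sec:intro}

A fitted regression model is usually checked by comparing some summary of its residuals with a reference pattern. For continuous outcomes, the residuals of Cox and Snell (1968) provide a uniform reference. For counts and categories they do not, unless they are randomized (Dunn and Smyth 1996). Yang (2021) avoided randomization by averaging only over those observations whose fitted distribution function takes a value near a given level. The resulting quasi-empirical residual distribution function should lie near the diagonal. This article determines how near.

Related work has concentrated on other summaries. Yang (2024) introduced double probability integral transform residuals and obtained a pointwise normal limit for their empirical distribution. Kheifets and Velasco (2017) and Yang, Genest and Ne\v{s}lehov\'a (2026) based bootstrap tests on nonrandomized transforms. None of these involves a bandwidth. For the quasi-empirical function, the only limit theorem we know is Theorem 2.1 of Yang (2021), which needs to be corrected in several respects; see Section \ref{sec:why}.

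The main obstacle is that the estimated parameters decide which observations are averaged. The theory of smoothing on generated covariates treats an estimation error that is small relative to the bandwidth (Mammen, Rothe and Schienle 2012; Wu et al.\ 2026). When the bandwidth is below $n^{-1/2}$, the fitted and the true parameters select essentially different observations, and no such expansion is available. For a single nonsmooth statistic, one remedy is to round the estimator and use Le Cam's third lemma (Andreou and Werker 2012; Abadie and Imbens 2016). Another is to randomize the estimator and condition on it (Barber and Janson 2022). We leave the estimator unchanged and treat the whole curve.

Our contributions are the following. First, Theorem \ref{thm:main} gives a coupling in the supremum norm, simultaneously over bandwidths. It places no density assumption on the covariates and covers both highly discrete and nearly continuous outcomes. Second, Theorem \ref{thm:band} turns the coupling into asymptotically exact bands, which require no refitting. Third, for the single-index setting of Yang (2021), Theorem \ref{thm:index} gives the correct limiting covariance, necessary and sufficient bandwidth conditions for uniform consistency and for Gaussian approximation, and a Gumbel law. Lastly, Proposition \ref{prop:bad} shows that our condition on the estimator in the pointwise limit is sharp.

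Section \ref{sec:method} states the results and Section \ref{sec:conc} discusses their limits. Appendix \ref{sec:assume} lists and verifies the assumptions, and Appendix \ref{sec:proofs} contains the proofs.

\section{Methodology}\label{sec:method}

\subsection{Why Not a Functional Limit Theorem?}\label{sec:why}

Let $Y_1,\dots,Y_n$ be independent, with probability functions $p_i(y;\theta)$ and distribution functions $F_i(y;\theta)$. Here $\theta\in\mathbb R^q$ with $q$ fixed, and the true value is $\beta$. The support of $Y_i$ is $\{0,\dots,y_i^{\max}\}$, where $1\le y_i^{\max}\le\infty$ does not depend on $\theta$. The covariates are absorbed into the index $i$. Unless stated otherwise they are fixed, and the model may change with $n$.

Let $K\ge0$ be a symmetric Lipschitz kernel supported on $[-1,1]$ with $\int K=1$, and fix $0<s_L<s_U<1$. For $s\in[s_L,s_U]$, let $k_i(s;\theta)$ be the index $k<y_i^{\max}$ for which the grid point $F_i(k;\theta)$ is closest to $s$, with ties broken upward. For $t=(s,\epsilon)$, put
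\[
H_i=F_i(k_i;\theta),\qquad w_i=K\{(H_i-s)/\epsilon\},\qquad Q=\sum_iw_i,\qquad N=\#\{i:|H_i-s|\le2\epsilon\}.
\]
We show the arguments $(t;\theta)$ when needed. The quasi-empirical residual distribution function is
\[
\hat U(s;\theta)=Q^{-1}\sum_iw_i1(Y_i\le k_i),
\]
set to zero if $Q=0$. For an estimator $\hat\beta$ and a bandwidth $\epsilon_n$, write $\hat Z_n(s)=\sqrt{n\epsilon_n}\{\hat U(s;\hat\beta)-s\}$.

Theorem 2.1 of Yang (2021), in the numbering of the arXiv version, concerns single-index models with $n\epsilon_n\to\infty$, $n\epsilon_n^5\to R_\epsilon$, and any root-$n$ consistent $\hat\beta$. It asserts uniform weak convergence of $\hat Z_n$ to a Gaussian process whose values at distinct points are uncorrelated. Two of its hypotheses must be removed. A H\"older condition with exponent 2 forces the kernel to be constant, and two grid points that are smooth functions of one index have no joint density.

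The conclusion must change too. A Gaussian process with independent nondegenerate values on an interval has unbounded paths, so it cannot be a weak limit in the supremum norm. We will also see that the limiting covariance need not vanish, and that root-$n$ consistency is not enough. The pointwise mean and variance found by Yang (2021) are correct under our conditions.

\subsection{Construction of the Reference Process}

We center the curve at the computable quantity $\bar H=Q^{-1}\sum_iw_iH_i$, which is within $\epsilon$ of $s$. Thus we study
\[
A(t;\theta)=Q(\hat U-\bar H)=\sum_iw_i\{1(Y_i\le k_i)-H_i\}.
\]
Let $S_\theta(y)=\sum_i\nabla\log p_i(y_i;\theta)$ be the score, $I_n(\theta)$ the total Fisher information, and $I_n=I_n(\beta)$, assumed nonsingular. For a sample $Y^*$ drawn from the model at $\theta$, define
\begin{equation}\label{eq:ref}
A^*(t;\theta)=\sum_iw_i\{1(Y_i^*\le k_i)-H_i\}-\Big\{\sum_iw_i\nabla F_i(k_i;\theta)\Big\}^\top I_n(\theta)^{-1}S_\theta(Y^*).
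\end{equation}
Denote its variance by $\tau^2(t;\theta)$. The last term is the projection of Durbin (1973). For given $\theta$, neither $w_i$ nor $k_i$ depends on $Y^*$, so \eqref{eq:ref} is a sum of independent terms.

\subsection{Examples}\label{sec:exam}

The assumptions in Appendix \ref{sec:assume} involve two sequences. The first, $b_n\le n^{-\gamma}$ for some $\gamma>0$, bounds the influence of a single observation. The second, $\eta_n\in[b_n,1]$, measures how far the estimator is from being linear:
\[
I_n^{1/2}\{\hat\beta-\beta-I_n^{-1}S_\beta(Y)\}=O_p(\eta_n).
\]
The choice $\eta_n=1$ allows any estimator with the parametric rate. In the following examples, verified in Lemma \ref{lem:verify}, maximum likelihood has $\eta_n=b_n$.

For logistic, ordinal logistic, Poisson, negative binomial and zero-inflated regression with bounded covariates, $b_n=n^{-1/2}$. For Poisson and binomial regression with canonical links and arbitrary covariates $x_i$, one can take
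\begin{equation}\label{eq:lev}
b_n^2=\max_i\,(1+\Var\,Y_i)\,x_i^\top I_n^{-1}x_i .
\end{equation}
The covariates may then be categorical or unbounded, and the means may grow like any power of $n$. Gaussian covariates with fixed $\beta$ give $b_n^2=n^{-1+o(1)}$.

\subsection{Asymptotics}

Let $\mathcal T_n=[s_L,s_U]\times[\underline\epsilon_n,n^{-\gamma}]$, where $\eta_nb_n/\underline\epsilon_n\to0$. For maximum likelihood with bounded covariates, this only asks that $n\underline\epsilon_n\to\infty$.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:model}--\ref{as:ties} hold and let $\delta>0$. There is a constant $C$ such that, for large $n$, one can construct $\tilde\beta$ and $Y^*$ jointly with the data so that the following hold.

\emph{(a)} $\tilde\beta\sim N(\beta,I_n^{-1})$, and given $\tilde\beta$, the vector $Y^*$ is a sample from the model at $\tilde\beta$.

\emph{(b)} With probability at least $1-\delta$, we have $|I_n^{1/2}(\hat\beta-\tilde\beta)|\le C\eta_n$ and, for all $t\in\mathcal T_n$,
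\begin{equation}\label{eq:main}
|A(t;\hat\beta)-A^*(t;\tilde\beta)|\le C+C\sqrt N\Big\{n^{-\gamma/16}+\nu\sqrt{N\wedge\log n}+\eta_n(1\wedge b_n\sqrt N)\Big\},
\end{equation}
where $N=N(t;\tilde\beta)$ and $\nu=\eta_nb_n/\epsilon$. At a bounded number of nonrandom points $t$, the factor $\sqrt{N\wedge\log n}$ can be omitted.
\end{theorem}

The natural scale of $A$ is $\sqrt N$. If $\eta_n=b_n=n^{-1/2}$ and $N=O(n\epsilon)$, the right side of \eqref{eq:main} is $O(1+n^{-\gamma/16}\sqrt N)$. Hence in small windows the error is that of a bounded number of observations, in all windows at once.

To obtain a band, take a compact set $\mathcal V_n\subset\mathcal T_n$ and define
\[
\hat T=\sup_{t\in\mathcal V_n}\frac{|A(t;\hat\beta)|}{\tau(t;\hat\beta)},\qquad
T^*(\theta)=\sup_{t\in\mathcal V_n}\frac{|A^*(t;\theta)|}{\tau(t;\theta)}.
\]
Let $z_\alpha(\theta)$ be the $(1-\alpha)$-quantile of $T^*(\theta)$, where $0<\alpha<1$.

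\begin{theorem}\label{thm:band}
Let Assumptions \ref{as:model}--\ref{as:ties} hold with $\eta_n=b_n$. Suppose that for every $M$ there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:size}
\tau^2(t;\theta)\ge cN(t;\theta),\qquad N(t;\theta)\wedge(\epsilon/b_n^2)\ge cm_n
\end{equation}
whenever $t\in\mathcal V_n$ and $|I_n^{1/2}(\theta-\beta)|\le M$.

\emph{(a)} If $m_n\to\infty$, then $A(t_n;\hat\beta)/\tau(t_n;\hat\beta)\rightsquigarrow N(0,1)$ for all nonrandom $t_n\in\mathcal V_n$.

\emph{(b)} If $m_n/\log n\to\infty$, then $P\{\hat T\le z_\alpha(\hat\beta)\}\to1-\alpha$.
\end{theorem}

Part (b) says that the curve stays in the band $\bar H\pm z_\alpha\tau/Q$, evaluated at $\hat\beta$, with limiting probability $1-\alpha$. If $\mathcal V_n$ contains a range of bandwidths, the limiting coverage is at least $1-\alpha$ for any data-driven choice in that range, including cross-validation.

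Condition \eqref{eq:size} needs no continuous covariate. For example, consider Poisson regression with $K(0)>0$ and $\epsilon^2\min_i\E Y_i\to\infty$. Then $N=n$ and $w_i\to K(0)$. Regressing each indicator on its own $Y_i$ gives
\[
\tau^2/n\ge K(0)^2\{s(1-s)-\varphi(\Phi^{-1}(s))^2\}-o(1),
\]
where $\varphi$ and $\Phi$ are the standard normal density and distribution function. The expression in braces is positive.

We now specialize to the single-index model $F_i(k;\theta)=F_k(X_i^\top\theta)$ with i.i.d.\ covariates. Let $f_\theta$ be the density of $X^\top\theta$, let $\mu_k=F_k^{-1}$, and put
\[
g(s)=\sum_kf_\beta(\mu_k(s))\,|\mu_k'(s)|,\qquad
\phi_s(\mu,y)=\sum_kK\Big(\frac{F_k(\mu)-s}{\epsilon_n}\Big)\{1(y\le k)-F_k(\mu)\}.
\]
Write $\kappa_2=\int u^2K(u)\,du$ and $R_2=\int K^2$. Let $\mathbb G$ be the Brownian bridge associated with the law of $(X^\top\beta,Y)$, and define the Gaussian process
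\[
Z_n(s)=\frac{\kappa_2g'(s)\sqrt{R_\epsilon}}{g(s)}+\frac{\mathbb G(\phi_s)}{g(s)\sqrt{\epsilon_n}}.
\]

\begin{theorem}\label{thm:index}
Let Assumption \ref{as:index} hold. Let $V\subset[s_L,s_U]$ be a compact interval of length $|V|>0$ on which $g>0$, and let $n\epsilon_n\to\infty$ and $n\epsilon_n^5\to R_\epsilon<\infty$.

\emph{(a)} Suppose that $\hat\beta$ is root-$n$ consistent and
\begin{equation}\label{eq:lin}
\hat\beta-\beta-I_n^{-1}S_\beta(Y)=o_p(\epsilon_n).
\end{equation}
Then the finite-dimensional distributions of $\hat Z_n$ on $V$ have Gaussian limits, with mean $\kappa_2g'(s)\sqrt{R_\epsilon}/g(s)$ and covariance
\begin{equation}\label{eq:cov}
\frac{s\wedge s'-ss'}{g(s)g(s')}\sum_{k,l:\ \mu_k(s)=\mu_l(s')=\mu}f_\beta(\mu)\int K(F_k'(\mu)u)\,K(F_l'(\mu)u)\,du .
\end{equation}
Moreover, $\sup_V|\hat Z_n|\to\infty$ in probability.

In the remaining parts, let the left side of \eqref{eq:lin} be $O_p(1/n)$, as it is for maximum likelihood in the models of Section \ref{sec:exam}.

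\emph{(b)} $\sup_V|\hat U(s;\hat\beta)-s|\to0$ in probability if and only if $n\epsilon_n/\log n\to\infty$. In that case the conclusion of Theorem \ref{thm:band}(b) holds for $\mathcal V_n=V\times\{\epsilon_n\}$ and for $\mathcal V_n=V\times[\epsilon_n,n^{-1/6}]$.

\emph{(c)} There is a coupling with $\sup_V|\hat Z_n-Z_n|\to0$ in probability if and only if $n\epsilon_n/\log^2n\to\infty$.

\emph{(d)} If $n\epsilon_n/\log^3n\to\infty$ and $\mathcal V_n=V\times\{\epsilon_n\}$, then, with $\omega_K^2=\int K'^2/R_2$,
\[
P\Big(\hat T^2-2\log\frac{|V|\omega_K}{\pi\epsilon_n}\le x\Big)\to\exp(-e^{-x/2}).
\]
\end{theorem}

At $s=s'$, formula \eqref{eq:cov} is the variance $R_2s(1-s)/g(s)$ of Yang (2021). It can also be positive for $s\ne s'$, because one observation can contribute at two levels. In Poisson regression, the covariance at $s=1/e$ and $s'=2/e$ is at least $(1-2/e)R_2f_\beta(0)$.

Root-$n$ consistency implies \eqref{eq:lin} when $n\epsilon_n^2\to\infty$. For smaller bandwidths it does not suffice, and $o_p$ in \eqref{eq:lin} cannot be weakened to $O_p$.

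\begin{proposition}\label{prop:bad}
Consider logistic regression with an intercept under Assumption \ref{as:index}. Let $g(s)>0$, $n\epsilon_n\to\infty$ and $n\epsilon_n^2=O(1)$. There is an estimator within $O(\epsilon_n)$ of the maximum likelihood estimator for which $\hat Z_n(s)$ converges in law to the maximum of two independent $N(0,R_2s(1-s)/g(s))$ variables.
\end{proposition}

\section{Conclusions}\label{sec:conc}

Under a correct model, the quasi-empirical residual distribution function behaves as if its weights were fixed and the outcomes were redrawn from the fitted model, apart from a linear projection. This remains true when estimation has completely changed the weights. In regular single-index models, it gives an asymptotically exact test over the whole range in which the curve is uniformly consistent.

The results have limits. We assume a smooth likelihood of fixed dimension in which no observation dominates. The explicit formulas of Theorem \ref{thm:index}, unlike the other two theorems, require bounded covariates. For the Gumbel law we prove only sufficiency of the bandwidth condition. We have not studied power or finite-sample coverage.

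\appendix

\section{Additional Theoretical Results}\label{sec:assume}

From now on, write $\theta=\beta+I_n^{-1/2}h$ and use $h$ as the parameter, also in scores and information matrices. Thus $h=0$ is the truth and $I_n(0)$ is the identity matrix $I$. Let $P_h$ be the law of $Y$. Let $\psi_i(h)=\psi_i(Y_i;h)$ and $\dot\psi_i(h)$ be the gradient and Hessian of $\log p_i(Y_i;h)$. Put $\psi_i=\psi_i(0)$, $S=\sum_i\psi_i$, $b=b_n$ and $\eta=\eta_n$.

\begin{assumption}\label{as:model}
Each $\log p_i(y;\cdot)$ is twice continuously differentiable. There are $\gamma>0$ and numbers $0\le a_i\le b\le n^{-\gamma}$ with $\sum_ia_i^2=O(1)$ such that, for every $M$ and some $C$,
\[
\E_h|\psi_i(h')|^2\le Ca_i^2,\qquad \E_h|\psi_i(h')|^4+\E_h|\dot\psi_i(h')|^2\le Ca_i^2b^2\qquad(|h|,|h'|\le M).
\]
\end{assumption}

Since $\sum_i\E_0|\psi_i|^2=q$, this implies $b\ge cn^{-1/2}$. Hence $\epsilon\ge c/n$ and $\nu\ge c/n$ on $\mathcal T_n$.

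\begin{assumption}\label{as:est}
$\hat h=S+O_p(\eta)$, where $b\le\eta\le1$.
\end{assumption}

The next assumption controls the jumps of the nearest grid point.

\begin{assumption}\label{as:ties}
For every $M$ there is a set of at most $n^C$ integer vectors with the following property. For each $t\in\mathcal T_n$ and $|h|\le M$, one of them agrees with $k_i(s;h)$ at all $i$ such that $|H_i(s;h)-s|\le2\epsilon$.
\end{assumption}

\begin{assumption}\label{as:index}
The $X_i$ are i.i.d.\ and bounded, the model and $\beta$ are fixed, and $I_n/n$ converges almost surely to a nonsingular matrix $I_0$. Assumption \ref{as:model} holds with $a_i=b=n^{-1/2}$. Each $F_k$ with $k$ below the top of the support is a decreasing $C^2$ diffeomorphism from $\mathbb R$ onto $(0,1)$. The density $f_\theta(\mu)$ is continuously differentiable in $(\theta,\mu)$ for $\theta$ near $\beta$.
\end{assumption}

\begin{lemma}\label{lem:verify}
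\emph{(i)} Assumption \ref{as:ties} holds if, for bounded $h$, the grid points of each $F_i$ in $[s_L/2,(1+s_U)/2]$ are more than $6n^{-\gamma}$ apart.

\emph{(ii)} Consider the models with bounded covariates in Section \ref{sec:exam}, with $\beta$ fixed and $I_n\succeq cnI$. Assumptions \ref{as:model}--\ref{as:ties} hold with $\eta=b=n^{-1/2}$ for every consistent root of the likelihood equation.

\emph{(iii)} Consider canonical Poisson or binomial regression with means or numbers of trials at most $n^C$. If $b$ in \eqref{eq:lev} is at most $n^{-\gamma}$, then Assumptions \ref{as:model}--\ref{as:ties} hold with $\eta=b$ for maximum likelihood.
\end{lemma}

\begin{proof}
(i) The $F_i(k;h)$ are uniformly Lipschitz in $h$; see \eqref{eq:tv}. Take a net of polynomial size such that moving $(s,h)$ to the net changes every $F_i(k;h)-s$ by at most $n^{-\gamma}$. A grid point within $2\epsilon$ of $s$ is within $3n^{-\gamma}$ after the move, so it is still the nearest one.

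(ii) Near $\beta$, the first three derivatives of $\log p_i$ in $\theta$ are bounded by a polynomial in $y$, and $Y_i$ has bounded moments of every order. This gives Assumption \ref{as:model}. The observed information in $h$ is $I+O_p(n^{-1/2})$ on bounded sets, so the usual expansion of the likelihood equation gives Assumption \ref{as:est}. The gaps in (i) are bounded below by compactness.

(iii) Let $z_i=I_n^{-1/2}x_i$, $v_i(h)=\Var_hY_i$ and $a_i^2=v_i(0)|z_i|^2$. Then $\psi_i(h)=z_i(Y_i-\E_hY_i)$ and $\dot\psi_i(h)=-v_i(h)z_iz_i^\top$. Also $|\log\{v_i(h)/v_i(0)\}|\le b|h|$, and the fourth central moment of $Y_i$ is at most $v_i+3v_i^2$. This gives Assumption \ref{as:model}. On bounded sets the score is $S-h+O(b)$, so concavity gives Assumption \ref{as:est}.

The indices $k_i$ are determined by the signs of $s-\{F_i(k;h)+F_i(k+1;h)\}/2$ for $i\le n$ and $k\le n^{C'}$. Each of these functions is a polynomial of degree $n^{O(1)}$ in $s$ and a Pfaffian chain of order at most two. The chain is $(\lambda_i,e^{-\lambda_i})$ for a Poisson mean $\lambda_i$, and the success probability for a binomial outcome.

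By Khovanskii's theorem, the number of connected components of a common level set of such functions is polynomial in their degree, when the dimension and the order and degree of the chain are bounded (Gabrielov and Vorobjov 2004, Section 3). If every common level set of at most $d$ out of $\ell$ smooth functions on $\mathbb R^d$ has at most $B$ components, then the indicators that the functions are nonnegative form at most $B(\ell+1)^d$ patterns (Anthony and Bartlett 1999, Theorem 7.6). Taking $d=q+1$ gives Assumption \ref{as:ties}.
\end{proof}

\section{Proofs}\label{sec:proofs}

Put $L=\log n$. Local parameters range over a ball of fixed radius $M$, and the constants $c,C$ may depend on $M$ and $\delta$. We write w.h.p.\ for ``with probability $1-o(1)$'', uniformly over any nonrandom local parameter in the statement.

\subsection{A Decoupling Lemma}

We have $\nabla p_i=p_i\psi_i(h)$ and $\nabla^2p_i=p_i\{\psi_i(h)\psi_i(h)^\top+\dot\psi_i(h)\}$. Taylor's formula, the Cauchy--Schwarz inequality and Assumption \ref{as:model} therefore give
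\begin{gather}
\sum_y|p_i(y;h)-p_i(y;h')|\le Ca_i|h-h'|,\label{eq:tv}\\
\sum_y|\psi_i(y;0)|^j|p_i(y;v)-p_i(y;0)|\le Ca_i^2b^{j-1}\ \ (j=1,2),\qquad \E_v|\psi_i(v)-\psi_i|^2\le Ca_i^2b^2,\label{eq:score}\\
|\E_v\chi-\E_0\chi-v^\top\E_0(\psi_i\chi)|\le Ca_ib\sup_{|h|\le M}(\E_h\chi^2)^{1/2}\quad\text{for }\chi=\chi(Y_i).\label{eq:taylor}
\end{gather}
In the same way, the remainder in the first-order expansion of $\sqrt{p_i(\cdot;v)}$ has $\ell^2$ norm at most $Ca_ib$. The squares of these norms sum to $o(1)$, and $\sum_i\E|\psi_i|^3\le Cb$. Le Cam's expansion (as in the proof of van der Vaart 1998, Theorem 7.2) then yields
\begin{equation}\label{eq:lan}
\log(dP_v/dP_0)=v^\top S-|v|^2/2+o_p(1),\qquad S\rightsquigarrow N(0,I).
\end{equation}
In particular, the likelihood ratios are uniformly integrable.

\begin{lemma}\label{lem:sparse}
Let $\zeta_1,\dots,\zeta_N$ be independent, with $|\zeta_i|\le C$ and $P(\zeta_i\ne0)\le Cn^{-\sigma}$ for a fixed $\sigma>0$. For every $a$ there is $C'$ such that, for large $n$,
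\[
P\Big\{\Big|\sum_i(\zeta_i-\E\zeta_i)\Big|>C'(1+n^{-\sigma/8}\sqrt N)\Big\}\le n^{-a}.
\]
\end{lemma}

\begin{proof}
If $N\le n^{\sigma/2}$, the means sum to $o(1)$, and the probability of $r$ or more nonzero terms is at most $(Cn^{-\sigma/2})^r$. Take $r$ to be a large constant. If $N>n^{\sigma/2}$, Bernstein's inequality gives the bound $C'(\sqrt{Nn^{-\sigma}L}+L)$, which is $o(n^{-\sigma/8}\sqrt N)$.
\end{proof}

Consider at most $n^C$ statistics $D_\pi(y)=\sum_iD_{\pi i}(y_i)$, indexed by $\pi\in\mathcal P$. Suppose that $|D_{\pi i}|\le C$, and let $N_\pi$ be the number of nonzero functions $D_{\pi i}$. Define
\[
\Gamma_\pi(h)=\Cov_h(S_h,D_\pi),\qquad R_\pi^h(y)=D_\pi(y)-\E_hD_\pi-\Gamma_\pi(h)^\top I_n(h)^{-1}S_h(y),
\]
and omit $h$ when it is zero. Since $|\Cov_0(\psi_i,D_{\pi i})|\le Ca_i$, and by \eqref{eq:score},
\begin{equation}\label{eq:gamma}
|\Gamma_\pi|\le C(\sqrt{N_\pi}\wedge bN_\pi),\qquad|\Gamma_\pi(h)-\Gamma_\pi|\le Cb\sqrt{N_\pi},\qquad I_n(h)=I+O(b).
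\end{equation}
For two vectors indexed by $\mathcal P$, write $R\approx R'$ if $|R_\pi-R_\pi'|\le C(1+n^{-\gamma/16}\sqrt{N_\pi})$ for all $\pi$.

The next lemma moves the score by a prescribed amount while almost preserving $R$.

\begin{lemma}\label{lem:move}
Let $\sum_{i\in J}a_i^2\le Cb^{1/2}$ and $\Sigma=\sum_{i\notin J}\Cov_0\,\psi_i$. Starting from $Y\sim P_0$, form $Y^v$ by keeping the coordinates in $J$ and coupling each other coordinate maximally, independently over $i$, with a draw from $p_i(\cdot;v)$. Then w.h.p.
\[
|S(Y^v)-S(Y)-\Sigma v|\le b^{1/3}\qquad\text{and}\qquad R(Y^v)\approx R(Y).
\]
If $J$ is empty, then also $R^v(Y^v)\approx R(Y)$ w.h.p.
\end{lemma}

\begin{proof}
By \eqref{eq:taylor} and \eqref{eq:score}, the vector $S(Y^v)-S(Y)$ has mean $\Sigma v+O(b)$ and variance $O(b)$. This proves the first claim.

By \eqref{eq:tv}, $P(Y_i^v\ne Y_i)\le Cn^{-\gamma}$. Lemma \ref{lem:sparse} and a union bound show that $D(Y^v)-D(Y)\approx\E\{D(Y^v)-D(Y)\}$ w.h.p. By \eqref{eq:taylor} and the condition on $J$, coordinate $\pi$ of this mean is $\Gamma_\pi^\top v+O(b^{1/4}\sqrt{N_\pi})$. The same expansion holds w.h.p.\ for $\Gamma_\pi^\top\{S(Y^v)-S(Y)\}$, which proves the second claim.

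If $J$ is empty, $S_v(Y^v)-S(Y)$ has mean zero and, by \eqref{eq:score}, variance $O(b)$. Together with \eqref{eq:gamma} and the bound on the centered $D(Y^v)-D(Y)$, this proves the last claim.
\end{proof}

The following lemma is the central step. Its qualitative antecedent is the asymptotic independence behind the convolution theorem of H\'ajek (1970). Here it holds for polynomially many statistics, with the score located to within $O(b)$.

\begin{lemma}\label{lem:dec}
Let $Y\sim P_0$ and $\delta>0$. For large $n$, one can construct $\tilde h\sim N(0,I)$ and $Y'\sim P_0$, independent of each other, such that with probability at least $1-\delta$,
\[
|S(Y)-\tilde h|\le Cb\qquad\text{and}\qquad R(Y)\approx R(Y').
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a small block.} Put $\rho=b^{1/2}$, and include each index in $J$ independently with probability $\rho$. Split the sums over $i$ as $S=S_J+S^c$ and $R=R_J+R^c$, where the $i$th term of $R_\pi$ is $D_{\pi i}-\E_0D_{\pi i}-\Gamma_\pi^\top\psi_i$. By Chebyshev's inequality, w.h.p.
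\begin{equation}\label{eq:J}
\sum_{i\in J}a_i^2\le C\rho,\qquad \Sigma_J:=\sum_{i\in J}\Cov_0\,\psi_i=\rho\{I+o(1)\},
\end{equation}
and $|S_J|\le b^{1/5}$. Apply Lemma \ref{lem:sparse} with $\sigma=\gamma/2$ to $1(i\in J)(D_{\pi i}-\E_0D_{\pi i})$. This gives $R_J(Y)\approx0$ w.h.p. By Fubini's theorem, we can fix a nonrandom $J$ that satisfies \eqref{eq:J} and for which $R_J(Y)\approx0$ w.h.p.

\emph{Step 2: the block supplies Gaussian noise.} The standardized sum $\Xi=\Sigma_J^{-1/2}S_J$ has Lyapunov sum $\ell\le Cb\rho^{-1/2}\to0$. Its characteristic function is bounded by $e^{-|u|^2/3}$ for $|u|\le1/(4\ell)$ (Petrov 1975, Chapter V, proof of Lemma 1). Let $\omega$ be an independent vector with a fixed law whose characteristic function vanishes outside the unit ball. By dominated convergence, the characteristic function of $\Xi+4\ell\omega$ tends to $e^{-|u|^2/2}$ in $L^1$. Fourier inversion and Scheff\'e's lemma give convergence to $N(0,I)$ in total variation. Hence there is $\xi\sim N(0,\Sigma_J)$, independent of $Y_{J^c}$, with $\xi-S_J=O_p(b)$.

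\emph{Step 3: the remaining observations.} In this step all samples and laws refer to $J^c$. Put $\Sigma=I-\Sigma_J$, and let $\varphi_\Sigma$ be the $N(0,\Sigma)$ density. Let $\Pi_v(dz',dz)$ be the coupling of $P_0$ and $P_v$ from Lemma \ref{lem:move}.

Draw $Z'\sim P_0$ and $u\sim N(0,\Sigma)$ independently, and set $v=\Sigma^{-1}\{u-S^c(Z')\}$. Draw $Z$ from $\Pi_v(\cdot\mid Z')$ if $|v|\le M$, and set $Z=Z'$ otherwise. Finally draw $x\sim N(u,\Sigma_J)$. Then $x\sim N(0,I)$ is independent of $Z'$, and
\[
P(|v|>M)\to\delta_M:=P(|N(0,2I)|>M).
\]
On $|v|\le M$, the law of $(v,Z',Z,x)$ is
\begin{equation}\label{eq:joint}
(\det\Sigma)\,\varphi_\Sigma(u)\,\varphi_{\Sigma_J}(x-u)\,dv\,\Pi_v(dz',dz)\,dx,\qquad u=S^c(z')+\Sigma v.
\end{equation}
After $x$ is integrated out, the density with respect to $dv\,\Pi_v$ is bounded. Lemma \ref{lem:move} therefore gives $R^c(Z)\approx R^c(Z')$ except with probability $\delta_M+o(1)$.

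The same lemma gives $|u-S^c(z)|\le b^{1/3}=o(\sqrt\rho)$ with $\Pi_v$-probability $1-o(1)$. Thus replacing $u$ by $S^c(z)$ changes the measure \eqref{eq:joint} by $o(1)$ in total variation. After this replacement, the marginal of $(z,x)$ is
\[
\Lambda(z)\,P_0(dz)\,\varphi_{\Sigma_J}(x-S^c(z))\,dx,\qquad
\Lambda=\int_{|v|\le M}(\det\Sigma)\,\varphi_\Sigma(S^c)\,\frac{dP_v}{dP_0}\,dv .
\]
Because $\Sigma\to I$, the expansion \eqref{eq:lan} holds on $J^c$. By uniform integrability and dominated convergence in $v$,
\[
\E_0\Big|\Lambda-\int_{|v|\le M}\varphi_I(S^c-v)\,dv\Big|\to0 .
\]
Consequently $\E_0|\Lambda-1|\le\delta_M+o(1)$. The law of $(Z,x)$ is therefore within $2\delta_M+o(1)$, in total variation, of the law of $(Y_{J^c},S^c(Y)+\xi)$.

\emph{Step 4: gluing.} Choose $M$ with $4\delta_M<\delta$ and couple these two pairs maximally. Put $\tilde h=x$, and let $Y'$ consist of $Z'$ and a fresh sample on $J$. When the pairs coincide, $S(Y)-\tilde h=S_J-\xi$. Outside the exceptional events above, we also have $R(Y)\approx R^c(Z)\approx R^c(Z')\approx R(Y')$.
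\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Choose $M$ so that $\hat h$ and a standard normal vector lie in the ball of radius $M$ except with small probability.

\emph{Step 1: a finite family.} By \eqref{eq:tv}, the distance $|H_i-s|=\min_k|F_i(k;h)-s|$ is Lipschitz with constant $1$ in $s$ and $Cb$ in $h$. Hence $w_i(t;h)$ is $Cn$-Lipschitz in $(t,h)$. Approximate the weights to within $1/n$ on a net of polynomial size, subtract $1/n$, and take positive parts. This gives a vector $w^\circ$ with $0\le w_i(t;h)-w_i^\circ\le2/n$. Pair it with an index vector $k$ from Assumption \ref{as:ties}, and call the pair $\pi(t,h)$.

Let $\mathcal P$ be the set of these pairs and $D_\pi(y)=\sum_iw_i^\circ1(y_i\le k_i)$. Then $|\mathcal P|\le n^C$. For $\pi=\pi(t,h)$, \eqref{eq:taylor} gives
\begin{align}
A(t;h)&=R_\pi(Y)+\Gamma_\pi^\top(S-h)+O(1+b\sqrt{N_\pi}),\label{eq:A}\\
A^*(t;h)&=R_\pi^h(Y^*)+O(1+b|S_h(Y^*)|).\label{eq:Astar}
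\end{align}

\emph{Step 2: nearby parameters.} Fix $h'$ and write $N=N(t;h')$. We claim that w.h.p.\ under $P_0$, for all $t$ and all $|h-h'|\le C\eta$,
\begin{equation}\label{eq:cont}
|R_{\pi(t,h)}-R_{\pi(t,h')}|\le C(1+|S|)\big\{1+\sqrt N\,(n^{-\gamma/16}+\nu\sqrt{N\wedge L})\big\}.
\end{equation}
Write the two pairs as $\pi=(w,k)$ and $\pi'=(w',k')$. Since $\nu\to0$, both weight vectors are supported on the $N$ indices with $|H_i(s;h')-s|\le2\epsilon$, and $|w_i-w_i'|\le C\nu$. Now
\begin{equation}\label{eq:split}
D_\pi-D_{\pi'}=\sum_iw_i\{1(Y_i\le k_i)-1(Y_i\le k_i')\}+\sum_i(w_i-w_i')1(Y_i\le k_i').
\end{equation}
A term of the first sum is nonzero with probability at most $3\epsilon+Cb\le Cn^{-\gamma}$, so Lemma \ref{lem:sparse} applies. The second sum, once centered, is always at most $C\nu N$ in absolute value. By Hoeffding's inequality it is at most $C\nu\sqrt{NL}$, except with probability smaller than any prescribed power of $1/n$. Also, \eqref{eq:split} gives
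\begin{equation}\label{eq:sd}
|\Gamma_\pi-\Gamma_{\pi'}|^2+\Var_0(R_\pi-R_{\pi'})=\Var_0(D_\pi-D_{\pi'})\le C(n^{-\gamma}+\nu^2)N .
\end{equation}
A union bound over pairs of elements of $\mathcal P$ proves \eqref{eq:cont}.

For one fixed $t$, the $k_i'$ do not depend on $h$. Restore the exact weights in the centered second sum, at a cost $O(1)$. The result is a sub-Gaussian process in $h$ for the metric $C\sqrt N(b/\epsilon)|h_1-h_2|$. Dudley's entropy bound on a ball of radius $C\eta$ in $\mathbb R^q$ bounds its expected supremum by $C\nu\sqrt N$. This removes the factor $\sqrt{N\wedge L}$, except with arbitrarily small probability.

\emph{Step 3: conclusion.} Take $(\tilde h,Y')$ from Lemma \ref{lem:dec}. Assumption \ref{as:est} gives $|\hat h-\tilde h|\le C\eta$ except with small probability. Given $\tilde h$, we have $Y'\sim P_0$. Let $Y^*=(Y')^{\tilde h}$ as in Lemma \ref{lem:move}, with $J$ empty. This proves (a). With $\pi=\pi(t,\hat h)$ and $\pi'=\pi(t,\tilde h)$, compare successive terms of
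\[
A(t;\hat h),\quad R_\pi(Y),\quad R_\pi(Y'),\quad R_{\pi'}(Y'),\quad R_{\pi'}^{\tilde h}(Y^*),\quad A^*(t;\tilde h).
\]
The first difference is bounded by \eqref{eq:A} and \eqref{eq:gamma}. The others are bounded by Lemma \ref{lem:dec}, \eqref{eq:cont}, Lemma \ref{lem:move} and \eqref{eq:Astar}, respectively. Since $N_\pi,N_{\pi'}\le N(t;\tilde h)$, this proves (b). \qed

\subsection{Proof of Theorem \ref{thm:band}}

By \eqref{eq:tv} and \eqref{eq:gamma}, $\Var_0R_{\pi(t,h)}=\tau^2(t;h)+O(b\,N(t;h))$. Hence \eqref{eq:size} and \eqref{eq:sd} give
\begin{equation}\label{eq:tau}
\tau(t;h)/\tau(t;h')=1+O(m_n^{-1}+n^{-\gamma/2})\qquad(t\in\mathcal V_n,\ |h-h'|\le Cb).
\end{equation}
The Lyapunov sum of $A^*(t;h)/\tau(t;h)$ is $O(m_n^{-1/2}+b)$. Part (a) follows from \eqref{eq:tau} and the pointwise form of Theorem \ref{thm:main}.

For (b), choose $\Delta$ and $\rho$ with
\[
m_n^{-1/2}+\sqrt L\,(m_n^{-1}+n^{-\gamma/16})\ll\Delta\ll\sqrt\rho\ll L^{-1/2}.
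\]
Under $P_0$, let $T_h=\sup_{t\in\mathcal V_n}|R_{\pi(t,h)}(Y)|/\tau(t;h)$. Group the $t$ by the value of $\pi(t,h)$, use the infimum of $\tau$ in each group, and include both signs. Then $T_h=\max_{j\le d}W_j$ with $d\le n^C$. Each $W_j=\sum_i\xi_{ij}(Y_i)$ has centered terms, and uniformly in $j$,
\[
\Var\,W_j\to1,\qquad\sum_i|\xi_{ij}|^3\le C\Big(m_n^{-1/2}+\sum_i|\psi_i|^3\Big).
\]
By Hoeffding's and Markov's inequalities, the event $\mathcal E=\{T_h\le C\sqrt L,\ \sum_i|\psi_i|^3\le\Delta\}$ holds w.h.p. We claim that
\begin{equation}\label{eq:anti}
\sup_{|h|\le M}\ \sup_u\ P(|T_h-u|\le\Delta)\to0 .
\end{equation}
Justifying bands by anti-concentration follows Chernozhukov, Chetverikov and Kato (2014). O'Donnell, Servedio and Tan (2019) connected anti-concentration for polytopes with sensitivity bounds on the cube.

We use the following theorem of Kane (2014). If each coordinate of a uniform point of $\{0,1\}^n$ is flipped independently with probability $\rho$, then its membership in an intersection of $d\ge2$ half-spaces changes with probability at most $C\sqrt{\rho\log d}$.

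Resample each $Y_i$ independently with probability $\rho$, obtaining $W_j^\rho$ and $T_h^\rho$. To realize this, draw two independent copies of each $Y_i$, select one by a uniform bit, and flip that bit with probability $\rho$. Given the copies, each $W_j$ is affine in the bits. Hence
\[
P(T_h\le u+\Delta<T_h^\rho)\le C\sqrt{\rho L}\to0 .
\]
Now condition on $Y\in\mathcal E$ and let $j$ attain the maximum. The difference $W_j^\rho-W_j$ is a sum of independent terms. Its mean is $-\rho W_j=o(\sqrt\rho)$, its variance is at least $\rho\,\Var\,W_j$, and its third absolute central moments sum to at most $C\rho\Delta$. By the Berry--Esseen theorem, it exceeds $2\Delta$ with probability at least $1/3$. Therefore
\[
P(\mathcal E,\ |T_h-u|\le\Delta)\le3P(T_h\le u+\Delta<T_h^\rho),
\]
which proves \eqref{eq:anti}.

Let $\Psi_h$ be the distribution function of $T^*(h)$. By Lemma \ref{lem:move} and \eqref{eq:Astar}, $T^*(h)$ can be coupled within $o_p(\Delta)$ of $T_h$. By \eqref{eq:cont} and \eqref{eq:tau}, $T_h-T_{h'}=o_p(\Delta)$ when $|h-h'|\le Cb$. Thus \eqref{eq:anti} gives $\Psi_h(u)-\Psi_{h'}(u')\to0$, uniformly over such $h,h'$ and $|u-u'|\le\Delta$.

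Theorem \ref{thm:main} and \eqref{eq:tau} give $|\hat T-T^*(\tilde h)|\le\Delta$ with probability at least $1-\delta-o(1)$. On that event, $\Psi_{\hat h}(\hat T)=\Psi_{\tilde h}(T^*(\tilde h))+o(1)$. The right side is asymptotically uniform, because the atoms of $\Psi_h$ vanish uniformly. As $\delta$ is arbitrary, (b) follows. \qed

\subsection{Proof of Theorem \ref{thm:index}}

\emph{Reduction.} Put $\epsilon=\epsilon_n$, $m=n\epsilon$ and $\gamma=1/6$. By compactness, only finitely many $k$ matter, and the relevant grid points are at least some $d_0>0$ apart. Lemma \ref{lem:verify}(i) gives Assumption \ref{as:ties}. Under \eqref{eq:lin} we can choose $\eta$ with $\nu\to0$. In (b)--(d) we take $\eta=n^{-1/2}$, so that $\nu=1/m$.

Apply the construction of Theorem \ref{thm:main}, which does not involve the estimator, conditionally on the covariates. The total variation distance between $N(\beta,I_n^{-1})$ and $N(\beta,(nI_0)^{-1})$ tends to zero, so we may take $\tilde\beta$ independent of the covariates. We condition on $\tilde\beta=\beta+O(n^{-1/2})$. The pairs $(X_i^\top\tilde\beta,Y_i^*)$ are then i.i.d.

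Put $A_0(s)=\sum_i\phi_s(X_i^\top\tilde\beta,Y_i^*)$ and $B=\sum_iw_i(H_i-s)$. A hat or tilde denotes evaluation at $\hat\beta$ or $\tilde\beta$, so $\hat Z_n=\sqrt m(\hat A+\hat B)/\hat Q$. Except with probability $\delta+o(1)$, for all $s$,
\begin{equation}\label{eq:red}
|A^*(t;\tilde\beta)-A_0(s)|\le C\tilde N/\sqrt n,\qquad|\hat Q-\tilde Q|\le C\nu\tilde N,\qquad|\hat B-\tilde B|\le C\nu\epsilon\tilde N .
\end{equation}
These follow from \eqref{eq:gamma} and the Lipschitz continuity of $K(u)$ and $uK(u)$. Below we let $\delta$ decrease to zero sufficiently slowly.

Let $g_\theta$ be $g$ with $f_\theta$ in place of $f_\beta$. For a bounded $\chi$ with compact support and large $n$, a change of variables gives
\begin{equation}\label{eq:mean}
\E\,\chi\{(H_i(s;\theta)-s)/\epsilon\}=\epsilon\int\chi(u)\,g_\theta(s+\epsilon u)\,du .
\end{equation}

\emph{Part (a).} By \eqref{eq:mean} and Chebyshev's inequality, $\tilde N=O_p(m)$, $\tilde Q=m\{g(s)+o_p(1)\}$, and
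\[
\tilde B=m\epsilon^2\{\kappa_2g'(s)+o(1)\}+O_p(\epsilon\sqrt m).
\]
Since $\nu\epsilon\le n^{-1/2}$, the pointwise form of Theorem \ref{thm:main} and \eqref{eq:red} give
\begin{equation}\label{eq:expand}
\hat Z_n(s)=\frac{\kappa_2g'(s)\sqrt{R_\epsilon}}{g(s)}+\frac{A_0(s)}{g(s)\sqrt m}+o_p(1).
\end{equation}
The terms of $A_0/\sqrt m$ are centered and bounded by $C/\sqrt m$, so Lindeberg's condition holds. The covariance at $s,s'$ is
\[
\frac1\epsilon\sum_{k,l}\int K\Big(\frac{F_k(\mu)-s}{\epsilon}\Big)K\Big(\frac{F_l(\mu)-s'}{\epsilon}\Big)(F_k\wedge F_l-F_kF_l)(\mu)\,f_{\tilde\beta}(\mu)\,d\mu .
\]
A term vanishes for small $\epsilon$ unless $\mu_k(s)=\mu_l(s')$. In that case the substitution $\mu=\mu_k(s)+\epsilon u$ gives \eqref{eq:cov}. At distinct points of an interval shorter than $d_0$, the limits are independent, with variances bounded below. Taking arbitrarily many such points shows that $\sup_V|\hat Z_n|\to\infty$.

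\emph{Sufficiency in (b).} Let $m/L\to\infty$. Apply Bernstein's inequality and \eqref{eq:mean} on a net of polynomial size, bounding the indicator in $N$ by a Lipschitz function. Then w.h.p., uniformly on $V$,
\begin{equation}\label{eq:unif}
\tilde N\asymp m,\qquad\frac{\tilde Q}{mg},\ \frac{\sum_i\tilde w_i^2}{mgR_2}=1+O(\sqrt{L/m}+\epsilon),\qquad A_0=O(\sqrt{mL}),
\end{equation}
and $\tilde B-\E\tilde B=O(\epsilon\sqrt{mL})$. With \eqref{eq:main} and \eqref{eq:red}, this proves uniform consistency.

The same argument gives $N\asymp\sum_iw_i^2\asymp n\epsilon'$ uniformly over $s\in V$, $|h|\le M$ and $\epsilon'\in[\epsilon,n^{-1/6}]$, except with probability $O(n^{-2})$. By \eqref{eq:gamma},
\begin{equation}\label{eq:tauindex}
\tau^2=\sum_iw_i^2H_i(1-H_i)+O(N^2/n).
\end{equation}
Hence \eqref{eq:size} holds with $m_n=m$ for large $n$, almost surely, and Theorem \ref{thm:band} applies.

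\emph{Sufficiency in (c).} If $m/L^2\to\infty$, the preceding bounds make \eqref{eq:expand} uniform on $V$. Couple each $(X_i^\top\tilde\beta,Y_i^*)$ maximally with a copy of $(X^\top\beta,Y)$. The function $\phi_s$ has mean zero under both laws. Since $\|f_{\tilde\beta}-f_\beta\|_\infty=O(n^{-1/2})$, the difference of its two values has variance $O(\epsilon n^{-1/2})$. By Bernstein's inequality on a net, this replacement changes $A_0$ by $O_p(n^{-1/4}\sqrt{mL}+L)$ uniformly.

Merge all values of $y$ above the largest relevant $k$. Encode $(\mu,y)$ as one real variable by placing finitely many intervals end to end. The $\phi_s$ then have uniformly bounded variation. Koml\'os, Major and Tusn\'ady (1975) couple the unnormalized empirical process on the line with $\sqrt n$ times a Brownian bridge, with uniform error $O_p(L)$. Integration by parts now gives
\begin{equation}\label{eq:kmt}
\sup_V\big|A_0(s)/\sqrt m-\mathbb G(\phi_s)/\sqrt\epsilon\big|=O_p(L/\sqrt m+n^{-1/5}),
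\end{equation}
which proves sufficiency.

\emph{Necessity in (b) and (c).} Suppose that $m\le CL^2$ along a subsequence. Choose a compact subinterval of $V$ that is shorter than $d_0/2$ and avoids $1/2$. We assume it lies below $1/2$; otherwise use lower tails in what follows. In it take $\ell\le\sqrt n$ points $s_j$ spaced $5\epsilon$ apart. Their windows contain disjoint sets of observations. Thus the $A_0(s_j)$ are independent given $\tilde\beta$ and the covariates.

Call $j$ good if $\tilde N\le Cm$ at $s=s_j$, and if $\tilde Q$ and the conditional second and third moments of $A_0(s)$ are within a factor $1\pm m^{-1/3}$ of
\[
mg(s),\qquad mg(s)R_2s(1-s),\qquad mg(s)s(1-s)(1-2s)\textstyle\int K^3,
\]
respectively. By Chebyshev's inequality each $j$ is good w.h.p., uniformly in $j$. Hence w.h.p.\ at least half are good. Let $\Xi_j$ be the conditionally standardized $A_0(s_j)$, and put $\sigma_j^2=R_2s_j(1-s_j)/g(s_j)$. For good $j$, the errors in \eqref{eq:main} and \eqref{eq:red} are $O(1)$. Since $|\hat B|\le\epsilon\hat Q$, uniformly over these $j$,
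\begin{equation}\label{eq:good}
\hat Z_n(s_j)/\sigma_j=\Xi_j\{1+O(m^{-1/3})\}+o(1).
\end{equation}

We use the following consequence of Feller (1943, Theorem 1). If $\Xi$ is a standardized sum of independent centered terms bounded by $\lambda$, then
\[
\log P(\Xi>x)=-x^2/2+x^3\E\Xi^3/6+O(\lambda^2x^4+\log x)\qquad(2\le x\le c/\lambda).
\]
For good $j$, we have $\lambda=C/\sqrt m$ and $c/\sqrt m\le\E\Xi_j^3\le C/\sqrt m$.

If $m\le CL$, take $\ell=\lfloor\sqrt n\rfloor$ and $x=c_1\sqrt m$ with $c_1$ small. Then $P(\Xi_j>x)\ge e^{-x^2}\ge n^{-1/4}$, so w.h.p.\ some good $j$ has $\Xi_j>x$. By \eqref{eq:good}, $\sup_V|\hat U-s|$ stays bounded away from zero. This completes (b).

If $m\le CL^2$, take $\ell=\lfloor\exp(c_1\sqrt m)\rfloor$, with $c_1$ small enough that $\ell\le\sqrt n$. Put $x_0=\sqrt{2\log\ell}\asymp m^{1/4}$. For a sufficiently small $c_2>0$,
\[
\log\{\ell\,P(\Xi_j>x_0+c_2)\}\ge(cc_1-c_2)x_0-C\log x_0\to\infty .
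\]
By \eqref{eq:good}, $\max_j\hat Z_n(s_j)/\sigma_j\ge x_0+c_2/2$ w.h.p. On the other hand, $Z_n(s_j)/\sigma_j$ is normal with mean zero and variance $1+O(\epsilon)$. A union bound gives $\max_jZ_n(s_j)/\sigma_j\le x_0+c_2/4$ w.h.p. No coupling can therefore have uniform error $o_p(1)$, which completes (c).

\emph{Part (d).} Let $\xi_n(s)$ be $\mathbb G(\phi_s)$ divided by its standard deviation. By \eqref{eq:main}, \eqref{eq:tau}, \eqref{eq:red} and \eqref{eq:unif}--\eqref{eq:kmt}, we have $\hat T=\sup_V|\xi_n|+o_p(L^{-1/2})$.

Let $\xi$ be the stationary centered Gaussian process with covariance $r(x)=R_2^{-1}\int K(u)K(u+x)\,du$. This covariance has compact support, satisfies $r(x)=1-\omega_K^2x^2/2+o(x^2)$, and obeys $1-r(x)\ge c(x^2\wedge1)$. For such a process,
\[
P\Big(\sup_{[0,a]}|\xi|\le u\Big)\to e^{-z}\quad\text{when } a\to\infty\text{ and }a\omega_Ke^{-u^2/2}/\pi\to z
\]
(Bickel and Rosenblatt 1973; Leadbetter, Lindgren and Rootz\'en 1983, Section 11.1). It remains to compare $\xi_n(s)$ with $\xi(s/\epsilon)$ at levels $u$ with $e^{-u^2/2}\asymp\epsilon$.

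Both processes have increments with standard deviation at most $C|s-s'|/\epsilon$. By Dudley's bound, restricting them to a grid of mesh $\epsilon/L^2$ changes their suprema by $O_p(L^{-3/2})$. On this grid, the two-sided normal comparison lemma (Leadbetter et al.\ 1983, Theorem 11.1.2) bounds the difference of the two distribution functions by
\[
C\sum_{j<l}|r_{jl}-r_{jl}'|\,(1-\bar r_{jl}^2)^{-1/2}\exp\{-u^2/(1+\bar r_{jl})\}.
\]
Here $r_{jl}$ and $r_{jl}'$ are the two correlations, and $\bar r_{jl}$ is the larger of their absolute values.

There are $O(L^4/\epsilon)$ pairs with $|s-s'|\le2\epsilon$. Their correlations differ by $O(\epsilon)$, so they contribute $O(L^6\epsilon)$. Any other pair $s<s'$ contributes only if $s'$ is within $C\epsilon$ of $F_l(\mu_k(s))$ for some $k\ne l$. There are again $O(L^4/\epsilon)$ such pairs, and they satisfy $s'-s\ge d_0/2$. By the Cauchy--Schwarz inequality, their correlation is at most
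\[
\sqrt{s(1-s')/\{s'(1-s)\}}+O(\epsilon)\le r^*<1 .
\]
They contribute $O(L^4\epsilon^{2/(1+r^*)-1})$, which tends to zero. \qed

\subsection{Proof of Proposition \ref{prop:bad}}

Let $\hat\beta_1$ be the maximum likelihood estimator. Form $\hat\beta_2$ by adding $3\epsilon/\{s(1-s)\}$ to its intercept, and let $\hat\beta$ be whichever of the two gives the larger $\hat U(s;\cdot)$. Since $F_0'=-F_0(1-F_0)$, the weights at $(s;\hat\beta_2)$ and at $(s+3\epsilon;\hat\beta_1)$ differ by $O(\epsilon)$. Both vanish outside a set of $O_p(n\epsilon)$ observations. Therefore
\[
\hat U(s;\hat\beta_2)=\hat U(s+3\epsilon;\hat\beta_1)+O_p(\epsilon),
\]
and $\epsilon\sqrt{n\epsilon}\to0$. The proof of Theorem \ref{thm:index}(a) applies to the points $s$ and $s+3\epsilon$. Their kernel supports are disjoint, so the two limits are independent $N(0,R_2s(1-s)/g(s))$ variables. Taking the maximum proves the claim. \qed

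\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abadie, A. and Imbens, G. W. (2016). Matching on the estimated propensity score. \emph{Econometrica} 84, 781--807.
\item Andreou, E. and Werker, B. J. M. (2012). An alternative asymptotic analysis of residual-based statistics. \emph{Rev. Econ. Stat.} 94, 88--99.
\item Anthony, M. and Bartlett, P. L. (1999). \emph{Neural Network Learning: Theoretical Foundations}. Cambridge University Press.
\item Barber, R. F. and Janson, L. (2022). Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling. \emph{Ann. Statist.} 50, 2514--2544.
\item Bickel, P. J. and Rosenblatt, M. (1973). On some global measures of the deviations of density function estimates. \emph{Ann. Statist.} 1, 1071--1095.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Anti-concentration and honest, adaptive confidence bands. \emph{Ann. Statist.} 42, 1787--1818.
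\item Cox, D. R. and Snell, E. J. (1968). A general definition of residuals. \emph{J. R. Stat. Soc. B} 30, 248--275.
\item Dunn, P. K. and Smyth, G. K. (1996). Randomized quantile residuals. \emph{J. Comput. Graph. Statist.} 5, 236--244.
\item Durbin, J. (1973). Weak convergence of the sample distribution function when parameters are estimated. \emph{Ann. Statist.} 1, 279--290.
\item Feller, W. (1943). Generalization of a probability limit theorem of Cram\'er. \emph{Trans. Amer. Math. Soc.} 54, 361--372.
\item Gabrielov, A. and Vorobjov, N. (2004). Complexity of computations with Pfaffian and Noetherian functions. In \emph{Normal Forms, Bifurcations and Finiteness Problems in Differential Equations}, 211--250. Kluwer.
\item H\'ajek, J. (1970). A characterization of limiting distributions of regular estimates. \emph{Z. Wahrsch. Verw. Gebiete} 14, 323--330.
\item Kane, D. M. (2014). The average sensitivity of an intersection of half spaces. \emph{Res. Math. Sci.} 1, 13. arXiv:1309.2987.
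\item Kheifets, I. and Velasco, C. (2017). New goodness-of-fit diagnostics for conditional discrete response models. \emph{J. Econometrics} 200, 135--149.
\item Koml\'os, J., Major, P. and Tusn\'ady, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32, 111--131.
\item Leadbetter, M. R., Lindgren, G. and Rootz\'en, H. (1983). \emph{Extremes and Related Properties of Random Sequences and Processes}. Springer.
\item Mammen, E., Rothe, C. and Schienle, M. (2012). Nonparametric regression with nonparametrically generated covariates. \emph{Ann. Statist.} 40, 1132--1170.
\item O'Donnell, R., Servedio, R. A. and Tan, L.-Y. (2019). Fooling polytopes. \emph{Proc. 51st ACM STOC}. arXiv:1808.04035.
\item Petrov, V. V. (1975). \emph{Sums of Independent Random Variables}. Springer.
\item van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
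\item Wu, J., Bonvini, M., Kennedy, E. H., Brand, J. E. and Xie, Y. (2026). On regression with estimated covariates and conditional effects given the propensity score. arXiv:2607.27685.
\item Yang, L. (2021). Assessment of regression models with discrete outcomes using quasi-empirical residual distribution functions. \emph{J. Comput. Graph. Statist.}, doi:10.1080/10618600.2021.1910042. arXiv:1901.04376.
\item Yang, L. (2024). Double probability integral transform residuals for regression models with discrete outcomes. \emph{J. Comput. Graph. Statist.}, doi:10.1080/10618600.2024.2303336.
\item Yang, L., Genest, C. and Ne\v{s}lehov\'a, J. G. (2026). A goodness-of-fit test for regression models with discrete outcomes. \emph{Canad. J. Statist.}, e70046.
\end{list}}

\end{document}
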